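\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[]

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\End}{End}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
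\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Brill--Noether Theory of Hecke Modifications and
Multiplicative Hitchin Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simple group $G$, we determine exactly when two general $G$-bundles on a
curve differ by a Hecke modification of prescribed type at prescribed points.
More precisely, every Hecke correspondence has an image of the expected
dimension in $\Bun_G\times\Bun_G$, and it is semismall whenever the dimensions
allow. The proof rests on a dimension bound for the whole stack of
multiplicative Higgs bundles. We deduce a counting estimate of Sarnak--Xue type
for Borel congruence subgroups of $G(\Fq[z])$, in all Lie types.
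\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Brill--Noether problem for Hecke modifications}

Hecke modifications have been used to study moduli of bundles since the work of
Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR}. The modifications of a given
$G$-bundle, of given type and at given points, form a variety of known
dimension. One expects to reach a general bundle as soon as this dimension is
at least $\dim\Bun_G$. Wong \cite{Wo} obtained parametrizations of this kind for
$\PGL_4$, $\mathrm{PSp}_{2l}$ and $\mathrm{PSO}_{2l}$ in even genus, using
particular modifications of the trivial bundle at moving points. In this paper
we start from a general bundle and prove the expectation for all simple groups,
all types of modification and all positions of the points.

Let $G$ be a simple adjoint group over an algebraically closed field $k$.
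Throughout, the characteristic of $k$ is either $0$ or larger than an effective
constant $p_0$ that depends only on the root system (\S\ref{sub:springer}). Let
$X$ be a smooth projective connected curve of genus $g$, with distinct points
$y_1,\dots,y_n$ such that $2g-2+n>0$. Let $\Bun$ be the stack of $G$-bundles on
$X$ with a Borel reduction at each $y_j$. It is smooth of dimension
\[
 d=(g-1)\dim G+nN,
\]
where $N$ is the number of positive roots. For $n=0$ it is the usual $\Bun_G$.

Fix finitely many further distinct points $x_i$ and dominant coweights
$\lambda=(\lambda_i)$, and put
\[
 \ell=\ell(\lambda)=\sum_i\pair{2\rho}{\lambda_i}.
\]
The Hecke stack $\Hk^\lambda$ classifies triples $(E,E',\varphi)$. Here
$E,E'\in\Bun$, and $\varphi\colon E\to E'$ is an isomorphism away from the $x_i$
that respects the Borel reductions and has position $\lambda_i$ at $x_i$. This
stack is smooth of dimension $d+\ell$, and it has a representable map
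$\pi\colon\Hk^\lambda\to\Bun\times\Bun$.

\begin{theorem}[Brill--Noether theorem for Hecke modifications]\label{thm:A}
For all $X$, $(y_j)$, $(x_i)$ and $\lambda$ as above, the following hold.
\begin{enumerate}
\item We have
$\dim\bigl(\Hk^\lambda\times_{\Bun\times\Bun}\Hk^\lambda\bigr)\le\ell+\max(d,\ell)$.
In particular, $\pi$ is semismall if $\ell\le d$.
\item On each connected component of $\Hk^\lambda$, the general fiber of $\pi$
has dimension $\max(0,\ell-d)$. The component dominates a component of
$\Bun\times\Bun$ if and only if $\ell\ge d$.
\item If $g\ge2$, $\ell<d$ and $(G,g,n)\ne(\PGL_2,2,0)$, then $\pi$ is
generically injective.
\end{enumerate}
\end{theorem}

The pullback $\cM^\lambda$ of $\Hk^\lambda$ to the diagonal classifies
\emph{multiplicative Higgs bundles} $(E,\varphi)$. These were studied by
Hurtubise--Markman \cite{HM}, and by Frenkel--Ng\^o \cite{FN} as the geometric
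side of the trace formula. The expected dimension of $\cM^\lambda$ is $\ell$.
The theory developed by Bouthier, Chi and Wang \cite{Bo,Ch,Wa} describes the open
part where $\varphi$ is generically regular semisimple. Theorem~\ref{thm:A}
requires control of all conjugacy classes and of small $\lambda$, which our
second result provides.

\begin{theorem}\label{thm:B}
We have $\dim\cM^\lambda\le\max(\ell,\,d+\ell/2)$. If $\ell\ge2d$, then
$\cM^\lambda$ is empty or a local complete intersection of pure dimension
$\ell$. If $\ell>2d$, then the locus where $\varphi$ is generically regular
semisimple is dense.
\end{theorem}

For $\lambda=0$ and $n=0$, the bound says that $\Bun_G$ is good in the sense of
Beilinson--Drinfeld \cite{BD}.

\subsubsection{Applications.}
The first two consequences are concrete forms of Theorem~\ref{thm:A}(2).

\begin{corollary}\label{cor:vb}
Let $g\ge2$, $a\ge2$, and let $k$ be as above for $G=\PGL_a$. Let $Q$ be a
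torsion sheaf on $X$ that is locally generated by $a$ elements, and let $L$ be a
line bundle. Let $(E,E')$ be a general pair of vector bundles of rank $a$ with
determinants $L$ and $L\otimes\det Q$. There is an exact sequence
$0\to E\to E'\to Q\to0$ if and only if
\[
 a\cdot\operatorname{length}(Q)-\dim\End(Q)\ge(a^2-1)(g-1).
\]
\end{corollary}

\begin{corollary}\label{cor:interp}
Let $y_1,\dots,y_n\in k$ be distinct, with $n\ge3$, and let $\lambda$ be a
dominant element of the coroot lattice. Let $B_1,\dots,B_n,B'_1,\dots,B'_n$ be
general Borel subgroups. There is $\gamma\in G(k[z])$ of position $\lambda$ at
$\infty$, with $\gamma(y_j)B_j\gamma(y_j)^{-1}=B'_j$ for all $j$, if and only if
$\pair{2\rho}{\lambda}+\dim G\ge nN$.
\end{corollary}

The third consequence is arithmetic. Let $G$ be split over $\Fq$, of
characteristic larger than $p_0$, with flag variety $\cB$. Let $\Gamma(m)$ be the
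set of $\gamma\in G(\Fq[z])$ whose position $\lambda$ at $\infty$ satisfies
$\pair{2\rho}{\lambda}\le m$.

\begin{corollary}\label{cor:SX}
There is a constant $C$, depending only on the root system, such that for every
squarefree $f\in\Fq[z]$ of degree $n\ge3$ and every $m\ge0$,
\[
 \#\{(\gamma,x)\in\Gamma(m)\times\cB(\Fq[z]/f):\gamma x=x\}
 \le C^{m+n}\bigl(q^{m+\dim G}+q^{nN+m/2}\bigr).
\]
\end{corollary}

The exponents are those of the Sarnak--Xue counting conjecture \cite{SX}, in the
form given by Golubev--Kamber \cite{GK}. Over $\mathbb Z$ and at prime level,
such estimates for flags are due to Kamber--Lavner for $\mathrm{SL}_3$ \cite{KL}
and to Assing for $\mathrm{SL}_n$ \cite{As}. The factor $C^{m+n}$ is at most
$q^{\varepsilon(m+n)}$ once $q\ge C^{1/\varepsilon}$. Thus we obtain each
$\varepsilon$ for large $q$, but not every $\varepsilon$ for a fixed $q$.

\subsection{Sketch of the proof}

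\subsubsection{}
Two modifications $\varphi,\varphi'$ between the same bundles give a
multiplicative Higgs field $\varphi^{-1}\varphi'$. Since convolution in the
affine Grassmannian is semismall, this reduces Theorem~\ref{thm:A} to a
dimension bound for $\cM^\lambda$. The reduction is a geometric version of the
convolution argument in \cite{SX}. We then estimate separately the fibers and
the image of the multiplicative Hitchin fibration on each stratum.

\subsubsection{}
If the generic conjugacy class of $\varphi$ is fixed and has dimension $2c$, we
show that $(E,\varphi)$ depends on at most
\[
 d+\ell/2-c(2g-2+n)
\]
parameters. The tangent spaces of a conjugacy class carry a canonical bilinear
form. In any family, its determinant has a pole of order at most
$\pair{2\rho}{\lambda_i}$ at $x_i$, vanishes to order at least $2c$ at $y_j$,
and is regular elsewhere. This bounds the degree of the vector bundle that
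controls deformations.

\subsubsection{}
The number of parameters in the class itself is bounded by Riemann--Roch. Smaller
classes give larger fibers, but they satisfy more equations in the Steinberg
base. An inequality for dominant coweights shows that the second effect
compensates for the first.

\subsection{Structure of the paper}

Section~\ref{sec:inv} contains the facts on conjugacy classes and root systems.
Section~\ref{sec:local} proves the estimates over a formal disc.
Section~\ref{sec:global} combines them into dimension bounds, and
Section~\ref{sec:proof} deduces the results stated above.

\subsection{Notations}

\begin{itemize}
\item $B=TU$ is a Borel subgroup, $\cB=G/B$, and $\fg,\fb,\fu$ are the Lie
algebras of $G,B,U$. The rank is $r$ and the Coxeter number is $h$, so that
$2N=rh$ and $\dim G=r(h+1)$.
\item $\pair{\cdot}{\cdot}$ denotes both the Killing form and the pairing of
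weights with coweights. We write $\lambda^*=-w_0\lambda$.
\item $\omega_1,\dots,\omega_r$ are the fundamental weights. The fundamental
characters $\chi_i$ of the simply connected cover $G^\SC$ identify $T^\SC/W$
with $\mathbb A^r$.
\item $e=2g-2+n$, so that $d=r(g-1)+eN\ge0$.
\item $O=k[[t]]$, $F=k((t))$ and $\Gr=G(F)/G(O)$. An element $\gamma\in G(F)$ has
\emph{position} $\lambda$ if $\gamma\in G(O)t^{-\lambda}G(O)$. We then put
$\len\gamma=\len\gamma^{-1}=\pair{2\rho}{\lambda}$. This is the pole order of
$\gamma$ on the irreducible representation $V$ of highest weight $2\rho$.
\end{itemize}

\section{Conjugacy Classes and Invariant Theory}\label{sec:inv}

\subsection{Springer fibers and the characteristic}\label{sub:springer}

We take $p_0\ge h$ so large that, in characteristic larger than $p_0$, the
characteristic is very good, the Killing form is nondegenerate, and
$G\to\mathrm{SL}(V)$ is a closed embedding. Then centralizers are smooth and
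$\fb^\perp=\fu$.

Let $\gamma$ be a point of $G$ over an extension $L$ of $k$, whose conjugacy class
has dimension $2c$. The variety $\cB_\gamma$ of Borel subgroups containing
$\gamma$ has dimension $N-c$. This is the theorem of Steinberg and Spaltenstein
\cite{St,Sp}, applied to the unipotent part of $\gamma$ in the connected
centralizer of its semisimple part.

In a fixed projective embedding of $\cB$, the variety $\cB_\gamma$ is cut out by
equations whose degrees are bounded in terms of the root system. By B\'ezout's
inequality we can enlarge $p_0$ so that the following always holds:
\begin{equation}\label{eq:degree}
\begin{gathered}
\text{$\cB_\gamma$ contains an integral closed $L$-subscheme of dimension $N-c$
and degree at most $p_0$,}\\
\text{and a closed point of degree at most $p_0$.}
\end{gathered}
\end{equation}
Field extensions of degree at most $p_0$ are separable. They are also tame at
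every discrete valuation trivial on $k$: the ramification index is invertible in
$k$ and the residue extension is separable.

\subsection{The Wall form}

In this subsection we work over any algebraically closed extension of $k$.

\subsubsection{}
Let $\cC$ be the conjugacy class of $\gamma$, and let $A=\Ad\gamma$. Right
translation identifies $T_\gamma\cC$ with $(1-A)\fg=\ker(1-A)^\perp$. Following
Wall \cite{Wl}, we define a nondegenerate bilinear form on this space by
\[
 \beta\bigl((1-A)\kappa,v\bigr)=\pair{\kappa}{v}.
\]
It is compatible with conjugation. Since $A$ is orthogonal, we have
\begin{equation}\label{eq:wall}
 \beta\bigl(v,(1-A)\kappa\bigr)=-\pair{A^{-1}v}{\kappa},\qquad
 \beta(v,v')+\beta(v',v)=\pair{v}{v'}.
\end{equation}

The next lemma is the group version of the isotropy of orbital varieties; compare
\cite[\S3.3]{CG}.

\begin{lemma}\label{lem:isotropy}
Let $Y$ be a smooth variety and $b\colon Y\to\cC\cap B$ a morphism. For a tangent
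vector $\xi$, put $\eta(\xi)=\xi(b)b^{-1}$. Then $\eta(\xi)\in\fu$, and
$\beta(\eta(\xi),\eta(\xi'))=0$ for any two tangent vectors at the same point.
\end{lemma}

\begin{proof}
The image of $\cC\cap B$ in $T$ is finite, so $\eta(\xi)\in\fu$. The second claim
can be checked after a dominant \'etale base change. We may therefore write
$b=ub_0u^{-1}$, where $b_0\in\cC\cap B$ is constant and $u\colon Y\to G$ takes
values in one Bruhat cell.

Put $A=\Ad b$ and $\kappa=\xi(u)u^{-1}$, so that $\eta=(1-A)\kappa$. Since $u$
stays in a Bruhat cell, $\kappa=\kappa_1+\kappa_2$ with $\kappa_1\in\fb$ and
$\kappa_2\in\Ad(u)\fb$. As $b$ lies in both $B$ and $uBu^{-1}$, we have
$(1-A)\kappa_1\in\fu$ and $(1-A)\kappa_2\in\Ad(u)\fu$. The latter element also
lies in $\fu$, because $\eta$ does. Using primes for the objects attached to
$\xi'$, we find
\[
 \beta(\eta,\eta')=\pair{\kappa_2}{\eta'}=\pair{\kappa_2}{(1-A)\kappa_1'}
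 =-\pair{A^{-1}(1-A)\kappa_2}{\kappa_1'}=0.\qedhere
\]
\end{proof}

\subsubsection{}
Now let $\varphi=ubu^{-1}$, with $b$ as in the lemma and $u\colon Y\to G$
arbitrary. Put $A=\Ad b$, $\kappa=u^{-1}\xi(u)$ and $\eta=\xi(b)b^{-1}$. Then
\begin{equation}\label{eq:v}
 v:=\Ad(u)^{-1}\bigl(\xi(\varphi)\varphi^{-1}\bigr)=(1-A)\kappa+\eta.
\end{equation}
By Lemma~\ref{lem:isotropy} and \eqref{eq:wall}, the pullback of $\beta$ along
$\varphi$ is
\begin{equation}\label{eq:beta}
 \beta_\varphi(\xi,\xi')=\beta(v,v')=\pair{\kappa}{v'}-\pair{A^{-1}\eta}{\kappa'}.
\end{equation}

\subsection{Subvarieties of the Steinberg base}

Let $\mu$ be a nonzero dominant coweight. Put
\[
 w_i=\frac{\pair{\omega_i}{\mu}}{\pair{\rho}{\mu}}>0,\qquad
 w(I)=\sum_{i\in I}w_i\quad\text{for }I\subset\{1,\dots,r\}.
\]
Let $\sigma_j$ be the sum of the $j$ smallest $w_i$, so that $\sigma_r=1$.

\begin{lemma}\label{lem:sigma}
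We have $\sigma_j\ge j(j+1)/(r(r+1))$.
\end{lemma}

\begin{proof}
For this proof, number the simple roots so that $w_1\le\dots\le w_r$. Let
$j\ge2$, and let $C$ be a connected component of the subdiagram
$\{1,\dots,j-1\}$. It is adjacent to some vertex $j'\ge j$.

Let $2\rho_C$ be the sum of the positive roots supported on $C$. Its pairing with
$\alpha_i^\vee$ is $2$ for $i\in C$ and is nonpositive otherwise. For $i=j'$ it is
at most $-|C|$, since at least $|C|$ of these roots involve the vertex adjacent to
$j'$. As $\sum w_i\alpha_i^\vee$ is dominant, we obtain
$2w(C)\ge|C|w_{j'}\ge|C|w_j$.

Summing over $C$ gives $2\sigma_{j-1}\ge(j-1)w_j$. Equivalently,
$\sigma_j/(j(j+1))$ is nonincreasing in $j$.
\end{proof}

We will use the Coxeter numbers
\[
\begin{array}{c|cccccccc}
 &A_r&B_r,C_r&D_r\ (r\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
 h&r+1&2r&2r-2&12&18&30&12&6
\end{array}
\]
Note also that in type $A$ the sequence $w_i$ is concave along the Dynkin diagram,
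so its minimum is attained at an end vertex.

\begin{lemma}\label{lem:single}
For all $i$ we have $w_iN\ge1$, and hence $w_i\dim G>2$. If $r\ge2$, then
$w_i\dim G>3$ with at most one exception. An exception can occur only in type $A$
with $\mu\ne\mu^*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sigma} gives $w_iN\ge h/(r+1)\ge1$ and
$w_i\dim G\ge2(h+1)/(r+1)$. The last number exceeds $3$ outside types $A$, $D_4$
and $D_5$.

The minimum of $w_i$ over all $\mu$ is attained at a fundamental coweight. The
inverse Cartan matrices then give $w_i\ge1/6$ for $D_4$ and $w_i\ge1/10$ for
$D_5$. These groups have dimensions $28$ and $45$, so the claim holds for them.

In type $A$ we have $\sigma_2\dim G>6$. An exception must therefore be the unique
minimum of the $w_i$. If $\mu=\mu^*$, the minimum is attained at both end
vertices.
\end{proof}

\subsubsection{}
Let $\Sigma\subset\mathbb A^r=T^\SC/W$ be an irreducible closed subvariety. Choose
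an irreducible closed $\tilde\Sigma\subset T^\SC$ that maps onto it. Let $\Psi$ be
the system of roots that are identically $1$ on $\tilde\Sigma$. Write $r_\Psi$ for
its rank and $N_\Psi$ for its number of positive roots. Then
$\dim\Sigma\le r-r_\Psi$.

\begin{proposition}\label{prop:coordinates}
There is a set $I\subset\{1,\dots,r\}$ such that the $\chi_i$ with $i\notin I$
form a transcendence basis of $k(\Sigma)$, and
\[
 \min\bigl(w(I),|I|/r\bigr)\,N\ge N_\Psi,\qquad w(I)\dim G\ge|I|+2N_\Psi.
\]
\end{proposition}

\begin{proof}
Every choice of transcendence basis among the $\chi_i$ has
$|I|=r-\dim\Sigma\ge r_\Psi$. The inequalities are clear if $r_\Psi=r$, and they
follow from Lemma~\ref{lem:single} if $r_\Psi=0$. So assume $0<r_\Psi<r$.

Choose an irreducible component of $\Psi$ with the largest Coxeter number $h'$,
and let $r'\le r_\Psi$ be its rank. Then $2N_\Psi\le h'r_\Psi$. This component is
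of type $A$ if $G$ is. It is of type $A$ or $D$ if $G$ is of type $D$, classical if
$G$ is classical, and simply laced if $G$ is simply laced. The table now gives
\begin{equation}\label{eq:table}
 \frac{h'}{r'+1}\le\frac{h}{r+1},\qquad\frac{h'+1}{r'+1}\le\frac{h+1}{r+1}.
\end{equation}
Here the second inequality is not claimed when $G$ is of type $A$, nor when $G$ is
of type $D_4$ or $D_5$ and $h'=2$.

The first inequality in \eqref{eq:table} gives
$N_\Psi/N\le r_\Psi(r_\Psi+1)/(r(r+1))$. Together with Lemma~\ref{lem:sigma}, this
proves the first assertion for every choice of $I$.

We turn to the second assertion. Suppose that $G$ is not of type $A$, and choose
$I_0\subset I$ with $|I_0|=r_\Psi$. Then
\[
 w(I_0)\dim G\ge r_\Psi(h'+1)\ge r_\Psi+2N_\Psi.
\]
The first step follows from Lemma~\ref{lem:single} if $h'=2$, and from
Lemma~\ref{lem:sigma} and \eqref{eq:table} otherwise. Each further index of $I$
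adds more than $1$ to the left side, so the assertion holds.

In type $A$ we have $\sigma_j\dim G>j(j+1)$ and $2N_\Psi\le r_\Psi(r_\Psi+1)$. If
$|I|>r_\Psi$, then $w(I)\dim G>|I|+|I|^2\ge|I|+2N_\Psi$.

If $|I|=r_\Psi$, then $\tilde\Sigma$ is a component of the center of a proper Levi
subgroup of $\mathrm{SL}_{r+1}$. Let $n_j$ be its block sizes and $z_j$ the scalars
in the blocks. The $z_j$ are distinct characters of the identity component of the
center. Hence $\chi_1=\sum n_jz_j$ and $\chi_r=\sum n_jz_j^{-1}$ are both
nonconstant on $\tilde\Sigma$. We can therefore choose the transcendence basis to
contain a coordinate with minimal $w_i$. Then
\[
 w(I)\ge\sigma_{r_\Psi+1}-\sigma_1\ge\frac{r_\Psi}{r_\Psi+1}\,\sigma_{r_\Psi+1},
\]
and so $w(I)\dim G>r_\Psi(r_\Psi+2)\ge|I|+2N_\Psi$.
\end{proof}

\section{Local Formulations}\label{sec:local}

\subsection{Review of the affine Grassmannian}

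We use two estimates of Mirkovi\'c and Vilonen \cite[Theorem 3.2 and Lemma
4.4]{MV}; see \cite{NP} for positive characteristic.
\begin{enumerate}
\item[(MV1)] For any coweight $\nu$, the set of points of $\Gr$ represented by
elements $\gamma\in U(F)t^\nu$ with $\len\gamma\le m$ has dimension at most
$m/2+\pair{\rho}{\nu}$.
\item[(MV2)] The variety of factorizations of a modification of position $\nu$
into two modifications, of positions $\lambda$ and $\lambda'$, is empty unless
$\nu\le\lambda+\lambda'$. Its dimension is at most
$\pair{\rho}{\lambda+\lambda'-\nu}$.
\end{enumerate}

\subsection{Families in a conjugacy class}

For the rest of this section, let $\cC\subset G_{\bar F}$ be a conjugacy class of
dimension $2c$. Let $Y$ be a smooth affine $O$-scheme of finite type, with special
fiber $Y_0$. Let $\varphi\colon Y_F\to G_F$ be a morphism that maps a dense open
subset of $Y_{\bar F}$ into $\cC$. All vector fields are relative to $O$. For two
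vector fields $\xi,\xi'$ on $Y$, we obtain a rational function
$\beta_\varphi(\xi,\xi')$.

The first lemma is analogous to the extension of the symplectic form to a
resolution of a nilpotent orbit closure \cite{Pa}.

\begin{lemma}\label{lem:generic}
The function $\beta_\varphi(\xi,\xi')$ is regular on $Y_F$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of a prime divisor of $Y_{\bar F}$. By \eqref{eq:degree}
and the properness of $\cB$, there is a tame extension $R\subset R'$ of discrete
valuation rings such that $\varphi=ubu^{-1}$ with $u\in G(R')$ and $b\in B(R')$.
By \eqref{eq:beta}, the pullback of the form $\beta_\varphi$ to $R'$ is regular.

The symmetric part of $\beta_\varphi$ is regular over $R$ by \eqref{eq:wall}. The
alternating part is a $2$-form, and a differential form with a pole keeps a pole
after a tame extension. Indeed, \'etale locally the extension is $z=(z')^a$ with
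$a$ invertible. A coefficient with a pole acquires a pole of order at least $a$,
while $dz$ vanishes only to order $a-1$.
\end{proof}

\subsection{The estimate at a Hecke point}

\begin{proposition}\label{prop:hecke}
Suppose that the matrix entries of $\varphi$ on $V$ lie in $t^{-m}\cO(Y)$. Then
for any vector fields $\xi_1,\dots,\xi_{2c}$ on $Y$, the function
\[
 \Theta=\det\bigl(\beta_\varphi(\xi_i,\xi_j)\bigr)
\]
lies in $t^{-m}\cO(Y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic}, it is enough to bound the pole of $\Theta$ along each
component of $Y_0$. We may thus assume that $Y$ and $Y_0$ are irreducible. We may
also adjoin a root of $t$ to $O$ and rescale $m$ accordingly.

\emph{Step 1: a smooth family of Borel subgroups.}
Let $R$ be the local ring at the generic point of $Y_0$, with fraction field $L$.
Choose an integral $Z\subset\cB_\varphi$ over $L$ as in \eqref{eq:degree}, and let
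$\bar Z$ be its closure in $\cB_R$. A general linear projection with coefficients
in $k$ is defined on the special fiber of $\bar Z$, and hence on all of $\bar Z$.
It gives a finite map $\bar Z\to\mathbb P^{N-c}_R$ of degree at most $p_0$.

The normalization of $\bar Z$ is therefore tame above the generic point of the
special fiber of $\mathbb P_R^{N-c}$. By Abhyankar's lemma, it becomes \'etale there
after we adjoin a root of $t$ and normalize again. Spreading out, we obtain an
irreducible affine $O$-scheme $Z'$ with nonempty special fiber, and a map
$Z'\to Y\times\cB$, with two properties:
\begin{itemize}
\item on the generic fiber, the Borel subgroup contains $\varphi$;
\item the composite with the linear projection to $Y\times\mathbb P^{N-c}$ is
\'etale.
\end{itemize}
In particular $Z'\to Y$ is smooth and $Z'\to Y\times\cB$ is unramified.

Put $P=Z'\times_{\cB}G$, and let $u\colon P\to G$ be the projection. Then $P\to Y$
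is smooth of relative dimension $\dim G-c$, and $P\to Y\times G$ is unramified. The
map $b=u^{-1}\varphi u$ sends $P_F$ to $B$. Its image in $T$ is algebraic over $F$.
The scheme $P_F$ is smooth, irreducible and has an $F$-point, so it is
geometrically integral. Hence the image of $b$ in $T$ is a constant, which lies in
$t^\nu T(O)$ for some coweight $\nu$.

\emph{Step 2: the directions along $U$.}
Let $s\in P(O)$ be a section with $b(s)\in\cC$. Put $A=\Ad b(s)$ and
$T_s=s^*T_{P/O}$. The derivatives in \eqref{eq:v} are $O$-linear maps
$\kappa\colon T_s\to\fg_O$ and $\eta\colon T_s\to\fu_F$. Let $H=\eta(T_s)$. By
Lemma~\ref{lem:isotropy}, $\beta$ vanishes on $H\times H$.

The map $s'\mapsto b(s')G(O)$ from $P(O)$ to $\Gr$ factors through a morphism from
the smooth $k$-variety $P(O/t^j)$, for $j$ large. By (MV1), its image has dimension
at most $m/2+\pair{\rho}{\nu}$. This bounds the rank of its differential at $s$,
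which is $\xi\mapsto A^{-1}\eta(\xi)\bmod\fg_O$. The same argument applies to
$b^{-1}$, with $-\nu$ in place of $\nu$. We get
\begin{equation}\label{eq:lengths}
 \dim_k\frac{A^{-1}H+\fg_O}{\fg_O}\le\frac m2+\pair{\rho}{\nu},\qquad
 \dim_k\frac{H+\fg_O}{\fg_O}\le\frac m2-\pair{\rho}{\nu}.
\end{equation}

\emph{Step 3: the determinant.}
By Step 1, $\kappa$ maps $s^*T_{P/Y}$ isomorphically onto a direct summand
$\mathfrak q\subset\fg_O$ of corank $c$. The vector $v$ in \eqref{eq:v} vanishes on
$s^*T_{P/Y}$, so $(1-A)\mathfrak q\subset H$. Choose a basis
$\kappa_1,\dots,\kappa_c$ of a complement of $\mathfrak q$, and put
\[
 \Lambda=H+\sum_{i=1}^cO\,(1-A)\kappa_i\subset(1-A)\fg_F.
\]
This module contains $(1-A)\fg_O$, so it has rank $2c$. It also contains every
vector $v$ of \eqref{eq:v}. The isotropic module $H$ has rank at most $c$. Hence it
has rank exactly $c$, and the sum defining $\Lambda$ is direct.

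If $\eta_1,\dots,\eta_c$ is a basis of $H$, then by \eqref{eq:wall} the Gram
determinant of $\beta$ on $\Lambda$ is
\[
 \pm\det\bigl(\pair{\kappa_i}{\eta_j}\bigr)\cdot
 \det\bigl(\pair{A^{-1}\eta_j}{\kappa_i}\bigr).
\]
The pole orders of the two factors are bounded by the two dimensions in
\eqref{eq:lengths}, whose sum is at most $m$. Since $P\to Y$ is smooth, the $\xi_i$
lift to $T_s$. We conclude that $\Theta(s)\in t^{-m}O$.

If $\Theta\ne0$, write $\Theta=t^j\Theta_0$, where $\Theta_0\in\cO(Y)$ does not
vanish identically on $Y_0$. The map $P_0\to Y_0$ is dominant, and the sections
through a given closed point of $P_0$ are Zariski dense in $P_F$. So we can choose
$s$ with $\Theta_0(s)$ a unit. This gives $j\ge-m$.
\end{proof}

\subsection{The estimate at a marked point}

\begin{proposition}\label{prop:iwahori}
Suppose that $\varphi$ extends to a morphism $Y\to G_O$ that maps $Y_0$ into $B$.
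Then $\beta_\varphi(\xi,\xi')\in t\,\cO(Y)$ for all vector fields $\xi,\xi'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic}, we may work in the local ring $R$ of a generic point of
$Y_0$. Write $\varphi$ in the big cell $U^-TU$. Its negative root coordinates are
divisible by $t$. Conjugation by $t^{\rho^\vee/h}$ multiplies the coordinate of a
root $\alpha$ by $t^{\operatorname{ht}(\alpha)/h}$, and it does not change
$\beta_\varphi$. All heights are less than $h$ in absolute value. So the conjugate
$\psi\in G(R[t^{1/h}])$ reduces to an element of $T$.

This reduction lies in $T(k)$, because the image of $\psi$ in $T/W$ is constant.
Hence $\xi(\psi)\psi^{-1}$ is divisible by $t^{1/h}$, and the same holds for $\xi'$.

By \eqref{eq:degree} there is a further tame extension $R'$ with $\psi=ubu^{-1}$,
$u\in G(R')$ and $b\in B(R')$. The derivations $\xi,\xi'$ kill $t$, so by tameness
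they preserve $R'$. Thus all terms of \eqref{eq:v} and \eqref{eq:beta} are integral.
Reduce them modulo the maximal ideal of $R'$. Then $v=v'=0$, and $A$ is semisimple
and preserves $\fu$. Therefore
\[
 \eta=-(1-A)\kappa\in\fu\cap(1-A)\fg=(1-A)\fu.
\]
Writing $\eta=(1-A)\zeta$ with $\zeta\in\fu$, we get
\[
 \pair{A^{-1}\eta}{\kappa'}=\pair{\zeta}{(A-1)\kappa'}=\pair{\zeta}{\eta'}=0.
\]
So $\beta_\varphi(\xi,\xi')$ has positive valuation. It belongs to the fraction field
of $R$, and hence to $tR$.
\end{proof}

\section{Global Formulations}\label{sec:global}

Let $K=k(X)$. A $k$-point $(E,\varphi)$ of $\cM^\lambda$ determines a conjugacy
class in $G_{\bar K}$, which we call its \emph{generic class}. In this section,
$\cN$ denotes an integral locally closed substack of $\cM^\lambda$ of finite type.
After shrinking, we assume that $\cN$ is smooth. We fix a smooth map $S\to\cN$ from
a nonempty connected affine scheme of finite type.

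\subsection{The locus with a fixed generic class}

\begin{proposition}\label{prop:fiber}
If all $k$-points of $\cN$ have the same generic class, of dimension $2c$, then
\[
 \dim\cN\le d+\ell(\lambda)/2-ce.
\]
\end{proposition}

\begin{proof}
Fix $s\in S(k)$, with image $(E,\varphi)$, and put $A=\Ad\varphi$. Let
$\fp\subset\ad E$ be the subsheaf of sections that preserve the Borel reductions, so
that $\chi(X,\fp)=-d$. Let $\fz$ and $\fv_0$ be the kernel and the image of
\[
 1-A\colon\fp\longrightarrow(\ad E)_K.
\]
Then $\fv_0$ is a vector bundle of rank $2c$, and $\beta$ is a nondegenerate form on
its generic fiber.

Let $x\in X(k)$, with completed local ring $O_x$ and local field $F_x$. Trivialize the
universal bundle on an affine \'etale neighborhood of $(s,x)$ in $S\times X$. If
$x=y_j$, do this compatibly with the Borel reduction. Base change to $O_x$ gives a
family as in Section~\ref{sec:local}, with a section above $s$. Enlarge this family
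by taking its product with $G$, which acts on $\varphi$ by conjugation. If $x=y_j$,
use the smooth Iwahori group scheme instead of $G$.

Let $\Lambda_x\subset\fv_0\otimes F_x$ be the $O_x$-module of all derivatives
$\xi(\varphi)\varphi^{-1}$ along the section. It is a lattice containing
$\fv_0\otimes O_x$. By Propositions~\ref{prop:hecke} and~\ref{prop:iwahori}, the Gram
determinant of $\beta$ on $\Lambda_x$ has valuation at least
\[
 -\pair{2\rho}{\lambda_i}\ \text{ if }x=x_i,\qquad
 2c\ \text{ if }x=y_j,\qquad 0\ \text{ otherwise.}
\]
For almost all $x$ the Gram determinant on $\fv_0\otimes O_x$ is a unit, which forces
$\Lambda_x=\fv_0\otimes O_x$. So the $\Lambda_x$ define a vector bundle
$\fv\supset\fv_0$. The determinant of $\beta$ is a nonzero map
\[
 (\det\fv)^{\otimes2}\longrightarrow
 \cO_X\Bigl(\sum_i\pair{2\rho}{\lambda_i}x_i-2c\sum_jy_j\Bigr).
\]
Hence $\deg\fv\le\ell(\lambda)/2-nc$ and $\chi(X,\fv)\le\ell(\lambda)/2-ce$.

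A tangent vector of $\cN$ at $(E,\varphi)$ is a first order deformation. Identify the
deformed bundle with the constant one on the members of an affine cover of $X$,
compatibly with the Borel reductions. On each member, $\varphi$ is deformed to
$(1+\epsilon v)\varphi$. The local elements $v$ define a global section of
$(\ad E)_K/\fv_0$. Since the tangent vector lifts to $T_sS$, this section lies in
$H^0(X,\fv/\fv_0)$.

If the section is zero, we can change the local identifications to make every $v$
vanish. The transition functions then lie in $\fz$, so the deformation comes from
$H^1(X,\fz)$. The infinitesimal automorphisms of $(E,\varphi)$ are $H^0(X,\fz)$.
Therefore
\[
 \dim\cN\le h^0(\fv/\fv_0)+h^1(\fz)-h^0(\fz)
 =\chi(\fv)-\chi(\fv_0)-\chi(\fz)=\chi(\fv)+d.\qedhere
\]
\end{proof}

\subsection{The multiplicative Hitchin base}\label{sub:base}

\subsubsection{}
We now let the generic class vary. After shrinking $\cN$, we may assume that its
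dimension $2c$ is constant. Let $X^\circ$ be the complement of the $x_i$. The lifts
of $\varphi$ to $E\times^GG^\SC$ form a torsor on $S\times X^\circ$ under the center
of $G^\SC$, whose order is invertible in $k$. By the K\"unneth formula, after
replacing $S$ by a finite \'etale cover, this torsor is pulled back from a torsor
$\tau\to X^\circ$.

Applying $\chi_i$ to the lift of $\varphi$ gives a function $a_i$ on $S\times\tau$.
It transforms under the center through $\omega_i$. Its pole order above $x_j$ is at
most $\pair{\omega_i}{\lambda_j}$, where a uniformizer of $X$ has valuation $1$. The
functions on $\tau$ with these two properties are the sections of a line bundle
$L_i$ on $X$, and
\begin{equation}\label{eq:degL}
 \deg L_i\le\sum_j\pair{\omega_i}{\lambda_j}.
\end{equation}
We obtain the multiplicative Hitchin map
\[
 a\colon S\longrightarrow\bigoplus_{i=1}^rH^0(X,L_i).
\]

\subsubsection{}
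Choose a connected component $\tau^\circ$ of $\tau$. Let $\Sigma\subset\mathbb A^r$
be the closure of the image of $S\times\tau^\circ$ under $(a_i)$, and let $\Psi$ be
its associated root system. At the generic point of $S\times X$, the centralizer of
the semisimple part of $\varphi$ has dimension $r+2N_\Psi$. Thus $c\ge N-N_\Psi$.

\begin{lemma}\label{lem:total}
If the $\chi_i$ with $i\notin I$ form a transcendence basis of $k(\Sigma)$, then
\[
 \dim\cN\le\ell(\lambda)/2+d-ce+\sum_{i\notin I}h^0(X,L_i).
\]
\end{lemma}

\begin{proof}
The projection to the coordinates outside $I$ is quasi-finite on a dense open subset
of $\Sigma$. Shrink $S$ so that, for each $s$, the generic point of $\tau^\circ$ maps
into this subset. Then the sections $a_i(s)$ with $i\notin I$ determine $a(s)$ up to
finitely many choices. Hence $\dim a(S)\le\sum_{i\notin I}h^0(L_i)$.

Only finitely many conjugacy classes lie over a given point of $T/W$. So each fiber
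of $a$ maps into a finite union of locally closed substacks of $\cN$ with constant
generic class. Apply Proposition~\ref{prop:fiber} to these substacks, and use that
$S\to\cN$ is smooth.
\end{proof}

\subsection{The dimension estimate}

\begin{proposition}\label{prop:main}
Let $\mu$ be a dominant coweight with $\sum_j\lambda_j\le\mu$, and put
$D=\max(d,\pair{\rho}{\mu})$. Then
\[
 \dim\cN\le\ell(\lambda)/2+D.
\]
The inequality is strict in each of the following cases:
\begin{enumerate}
\item[(a)] $\pair{\rho}{\mu}>d$, $\mu$ lies in the coroot lattice, and the generic
class of a general point of $\cN$ is not regular semisimple;
\item[(b)] $\pair{\rho}{\mu}<d$, $\mu=\mu^*$, $g\ge2$, $(G,g,n)\ne(\PGL_2,2,0)$, and
$\varphi\ne1$ at a general point of $\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_i$ be the weights attached to $\mu$; if $\mu=0$, use those of $\rho^\vee$. By
\eqref{eq:degL}, $\deg L_i\le w_i\pair{\rho}{\mu}\le w_iD$. We first examine the
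inequality
\begin{equation}\label{eq:RR}
 h^0(L_i)\le w_iD+1-g.
\end{equation}
It is clear for $g=0$. For $g\ge1$ we have $h^0(L_i)\le\max(g,\deg L_i+1-g)$, so it
holds whenever $w_iD\ge2g-1$. Now
\[
 w_id=(g-1)\,w_i\dim G+n\,w_iN.
\]
By Lemma~\ref{lem:single}, \eqref{eq:RR} holds for all $i$ if $n\ge1$. If $n=0$, then
$g\ge2$, and \eqref{eq:RR} holds whenever $w_i\dim G\ge3$. This leaves at most one
index. For that index $w_iD>2g-2$, so \eqref{eq:RR} fails by less than $1$.

Choose $I$ as in Proposition~\ref{prop:coordinates}, and put
\[
 \Delta=w(I)\,d-|I|(g-1)-eN_\Psi.
\]
We claim that $\Delta\ge0$. For $g\ge1$ this follows from
\[
 \Delta=(g-1)\bigl(w(I)\dim G-|I|-2N_\Psi\bigr)+n\bigl(w(I)N-N_\Psi\bigr).
\]
For $g=0$, put $w'=\min(w(I),|I|/r)$. Then $w(I)d\ge w'(eN-r)\ge eN_\Psi-|I|$, which
proves the claim.

We have $d-ce\le r(g-1)+eN_\Psi$. If \eqref{eq:RR} holds for all $i\notin I$, then
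Lemma~\ref{lem:total} gives
\begin{equation}\label{eq:final}
 \dim\cN-\ell(\lambda)/2\le d-ce+\sum_{i\notin I}h^0(L_i)
 \le D-w(I)(D-d)-\Delta\le D.
\end{equation}
In the remaining case, the same computation shows that the integer
$d-ce+\sum_{i\notin I}h^0(L_i)$ is less than $D+1$. The number $D$ is also an integer.
Indeed, a modification of type $\lambda$ changes the topological type of a bundle by
the class of $\pm\sum\lambda_j$ in $\pi_1(G)$. As $\cM^\lambda$ is nonempty,
$\sum\lambda_j$ lies in the coroot lattice, and so does $\mu$. This proves the bound
in all cases.

In case (a), $w_iD=\pair{\omega_i}{\mu}$ is an integer. For $g\ge1$ it exceeds $2g-2$,
so \eqref{eq:RR} holds for all $i$. Moreover $\Psi\ne\emptyset$, so $I\ne\emptyset$.
Thus $w(I)(D-d)>0$ in \eqref{eq:final}.

In case (b), we have $w_id>2g-1$ for all $i$. This follows from
Lemma~\ref{lem:single} if $r\ge2$, and from $d=3g-3+n$ if $r=1$. Also
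$\deg L_i<w_id$. So \eqref{eq:RR} is strict for every $i$, which suffices if some
index lies outside $I$. If there is no such index, then Lemma~\ref{lem:total} gives
$\dim\cN-\ell(\lambda)/2\le d-ce$. Here $c>0$, because $G$ has trivial center.
\end{proof}

\section{The Proof of the Main Theorems}\label{sec:proof}

\subsection{Multiplicative Higgs bundles}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:main}, with $\mu=\sum\lambda_j$, gives the dimension bound.

The stack $\cM^\lambda=\Hk^\lambda\times_{\Bun\times\Bun}\Bun$ is a fiber product of
smooth stacks. So each of its components has dimension at least
$(d+\ell)+d-2d=\ell$, and it is a local complete intersection if equality holds
throughout. This is the case when $\ell\ge2d$.

If $\ell>2d$, then by Proposition~\ref{prop:main}(a) the locus where the generic class
is not regular semisimple has dimension less than $\ell$. It therefore contains no
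component.
\end{proof}

\subsection{From Higgs fields to Hecke modifications}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal R=\Hk^\lambda\times_{\Bun\times\Bun}\Hk^\lambda$. It classifies tuples
$(E,E',\varphi,\varphi')$. Stratify it by the positions $\nu=(\nu_i)$ of
$\psi=\varphi^{-1}\varphi'$. By (MV2), only $\nu_i\le\lambda_i+\lambda_i^*$ occur. The
map from the stratum $\mathcal R_\nu$ to $\cM^\nu$ that sends a tuple to $(E,\psi)$
has fibers of dimension at most $\ell-\ell(\nu)/2$, again by (MV2).

Apply Proposition~\ref{prop:main} to $\cM^\nu$ with
$\mu=\sum_i(\lambda_i+\lambda_i^*)$. Since $\pair{\rho}{\mu}=\ell$, we obtain
\[
 \dim\mathcal R_\nu\le\bigl(\ell-\ell(\nu)/2\bigr)+\ell(\nu)/2+\max(d,\ell).
\]
This proves (1).

A connected component of $\Hk^\lambda$ is irreducible of dimension $d+\ell$. Let
$\delta$ be the dimension of the general fiber of $\pi$ on it. Then
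$d+\ell+\delta\le\dim\mathcal R$, so $\delta\le\max(0,\ell-d)$ by (1). The reverse
inequality holds because $\pi$ is representable and its target has dimension $2d$. The
image therefore has dimension $\min(d+\ell,2d)$. The connected components of
$\Bun\times\Bun$ are irreducible, so (2) follows.

Under the hypotheses of (3), Proposition~\ref{prop:main}(b) shows that the locus
$\varphi\ne\varphi'$ in $\mathcal R$ has dimension less than $d+\ell$. It cannot
dominate a component of $\Hk^\lambda$. So a general modification $\varphi$ is the only
one of type $\lambda$ between its two bundles.
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Corollary~\ref{cor:vb}]
The modifications with cokernel isomorphic to $Q$ have a fixed type for $\PGL_a$. A
point where $Q$ has elementary divisors $t^{m_1},\dots,t^{m_a}$, with
$m_1\ge\dots\ge m_a\ge0$, contributes
\[
 \sum_j(a+1-2j)m_j=a\sum_jm_j-\sum_j(2j-1)m_j
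\]
to $\ell$. Thus $\ell=a\cdot\operatorname{length}(Q)-\dim\End(Q)$. The stack of vector
bundles with a fixed determinant is irreducible and \'etale over $\Bun_{\PGL_a}$, and
the corresponding stack of modifications is \'etale over $\Hk^\lambda$. So the claim
follows from Theorem~\ref{thm:A}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interp}]
Take $X=\mathbb P^1$, with one Hecke point at $\infty$. The locus where the $G$-bundle
is trivial is $[\cB^n/G]$. It is open and dense in the neutral component of $\Bun$,
and $d=nN-\dim G$. Apply Theorem~\ref{thm:A}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SX}]
By the Bruhat decomposition, the Weil restriction of $\cB$ from $\Fq[z]/f$ to $\Fq$ is
a union of at most $|W|^n$ affine spaces, each of dimension at most $nN$. An element of
$\Gamma(m)$ is a matrix on $V$ whose entries are polynomials of degree at most $m$.

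For $x$ in a given cell, the pairs $(\gamma,x)$ to be counted are thus the $\Fq$-points
of a closed subset $Y\subset\mathbb A^M$, with $M\le(m+1)(\dim V)^2+nN$. The equations
of $Y$ say that $\gamma$ lies in $G$ and fixes $x$. Their degrees are at most a
constant $\delta$ that depends only on the root system. By B\'ezout's inequality, the
degrees of the geometric components of $Y$ add up to at most $\delta^M$. Hence
$\#Y(\Fq)\le\delta^Mq^{\dim Y}$.

Over $\bar{\mathbb F}_q$, take $X=\mathbb P^1$, with marked points at the roots of $f$
and one Hecke point at $\infty$. Stratify $Y$ by the position $\lambda$ of $\gamma$,
which satisfies $\ell(\lambda)\le m$. Each stratum maps injectively to the $G$-torsor of
trivializations over the open part of $\cM^\lambda$ where the bundle is trivial. By
Theorem~\ref{thm:B},
\[
 \dim Y\le\dim G+\max(m,\,d+m/2)=\max(m+\dim G,\,nN+m/2).
\]
Summing over the cells finishes the proof.
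\end{proof}

\end{document}
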